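\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{The second term in spectral extremal problems\\ for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be a hereditary property of $r$-graphs and let $p>1$. Nikiforov showed that the largest size and the largest $p$-spectral radius of an $n$-vertex member of $\cP$, suitably normalized, tend to the same limit $\pi$. This paper compares the two error terms, $a_n$ and $b_n$.

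If $0<\pi<1$, then outside a set of orders of logarithmic density zero we have $a_n\le b_n\le(\kappa+o(1))a_n$, where the constant $\kappa$ is explicit and best possible; moreover, $b_n\sim a_n$ there whenever $na_n\to\infty$. Exceptional orders do occur. However, on average $b_n-a_n$ is bounded in terms of the mean of $a_m^{3/2}$, and the exponent $3/2$ is best possible for all $r$ and $p$.

For $2$-graphs with finitely many forbidden subgraphs there are no exceptional orders, and the best exponent is $2$.
\end{abstract}

\tableofcontents
\bigskip

In \cite{Nik13,Nik14} Nikiforov proved that spectral and edge extremal problems are asymptotically equivalent: if $\cP$ is a hereditary property of $r$-graphs and $p>1$, then
\begin{equation}\label{nik}
\lambda^{(p)}(\cP)=\pi(\cP).
\end{equation}
This identifies the leading term of the spectral extremal function and gives no rate of convergence. Yet many extremal problems differ only in the second term. For instance, all forbidden $2$-graphs of the same chromatic number give the same value in (\ref{nik}). Our aim is to show that the equivalence extends to the second term, and to find the limits of this extension.

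The known refinements of (\ref{nik}) are of two kinds. The criterion of Keevash, Lenz and Mubayi \cite{KLM14}, and its extensions \cite{ZLF24,Liu25}, give exact spectral results for hypergraph problems that satisfy stability and smoothness assumptions. The other results concern $r=p=2$. When the Tur\'an number exceeds the size of the Tur\'an graph $T_k(n)$ by at most a small multiple of $n$, the spectral extremal graphs are edge extremal; see Wang, Kang and Xue \cite{WKX23}, Fang, Tait and Zhai \cite{FTZ24}, and Byrne \cite{Byr24}. In their range these theorems are finer than ours. Beyond that range, the closest result is due to C.~Liu \cite[Theorem 1.9]{Liu26}: if the decomposition family of a finite family $\cF$ has Tur\'an number $O(n^{1+s})$, where $0\le s<1$, then $\cF$-free graphs satisfy $\lambda(G)\le\lambda(T_k(n))+O(n^s)$. Thus the spectral error obeys the same $O$-bound as the edge error. We obtain asymptotic equality of the two errors, for all $r$ and $p$, and with no assumption on the structure of the extremal graphs.

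Our starting point is to sample vertices according to an eigenvector, as in \cite{Liu26}; a similar sampling appears in the work of Cai, Zeng and Zhang \cite{CZZ26}. Direct sampling loses a constant factor in the order of the graph, because of the large entries of the eigenvector. The new steps are to bound the number of these entries by sampling at smaller scales, and then to compute the cost of truncating them. For a class of Tur\'an problems, near uniformity of extremal eigenvectors has been studied by Cooper, Desai and Sahay \cite{CDS24}.

\medskip

The paper is organized as follows.

Section \ref{Def} introduces the two error terms and normalizes the eigenvectors.

Section \ref{Main} contains the main results, Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor}.

Section \ref{Exa} gives examples showing that the constant, the exponent and the exceptional orders in these results are all needed.

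Section \ref{Gra} treats forbidden $2$-graphs. Here Liu's hypothesis implies that the largest spectral radius is $2ex(\cP,n)/n+O(1)$ if $s<1/2$, and $2ex(\cP,n)/n+O(n^{2s-1})$ if $s>1/2$.

Section \ref{Zero} deals with properties of density zero, which behave differently.

Section \ref{Con} states the question that we leave open, and Section \ref{Facts} lists the standard facts used in the proofs.

\section{The basic definitions}\label{Def}

We keep the notation of \cite{Nik14}. The order and the size of an $r$-graph $G$ are $v(G)$ and $|G|$, and
\[
P_G(\mathbf{x})=r!\sum_{e\in E(G)}\prod_{v\in e}x_v,\qquad
\lambda^{(p)}(G)=\max_{|\mathbf{x}|_p=1}P_G(\mathbf{x}).
\]
Throughout, $r\ge2$, $p>1$ and $q=p/(p-1)$. Further, $\cP$ is a family of $r$-graphs that is closed under isomorphisms and induced subgraphs and has members of every order. Its members of order $n$ form $\cP_n$, and the maxima of $|G|$ and $\lambda^{(p)}(G)$ over $\cP_n$ are $ex(\cP,n)$ and $\lambda^{(p)}(\cP,n)$. We write $(n)_r=n(n-1)\cdots(n-r+1)$.

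\subsection{The two error terms}

By \cite{KNS64}, the ratio $ex(\cP,n)/\binom nr$ is nonincreasing; let $\pi=\pi(\cP)$ be its limit. For $n\ge r$ define $a_n$ and $b_n$ by
\[
ex(\cP,n)=(\pi+a_n)\binom nr,\qquad
\lambda^{(p)}(\cP,n)=(\pi+b_n)\,(n)_r\,n^{-r/p}.
\]
A constant vector shows that $b_n\ge a_n\ge0$, and (\ref{nik}) says that $b_n\to0$. If $\pi=1$, then $a_n=b_n=0$, so we always assume that $\pi<1$. It is convenient to put $a_m=1-\pi$ for integers $m<r$, and $a_x=a_{\lfloor x\rfloor}$ for real $x$. Then $a_x$ is nonincreasing and tends to $0$.

The letters $c,C$ stand for positive constants that may change from line to line. Unless stated otherwise, they depend only on $r$, $p$ and $\pi$. The symbols $o(\cdot)$ and $O(\cdot)$ may depend on $\cP$ and on parameters declared fixed.

\subsection{Extremal pairs}

For a graph $G$ of order $n$ and a vector $\by\in\mathbb{R}^n$, set
\[
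t(\by)=t_G(\by)=\frac{P_G(\by)}{(n)_r},\qquad \av{\by}=\frac1n\sum_v y_v .
\]
Products and functions of vectors are taken entrywise. The all ones vector is $\bj$, and $\bj_U$ is the indicator of a set $U$. Thus $t(\bj)=|G|/\binom nr$, and $\pi+b_n$ is the maximum of $t_G(\by)/\av{\by^p}^{r/p}$ over $G\in\cP_n$ and nonzero $\by\ge0$.

Call $(G,\bw)$ an \emph{extremal pair} if $G\in\cP_n$, $\bw\ge0$, $\av{\bw^p}=1$, and $t_G(\bw)$ equals
\[
\Lambda:=\pi+b_n .
\]
We fix an extremal pair for each $n$; no estimate will depend on this choice. The Maclaurin and power mean inequalities give $\pi\le\Lambda\le\av{\bw}^r\le1$. The eigenequations, obtained by Lagrange multipliers, read
\begin{equation}\label{eig}
\frac{\partial t}{\partial y_v}(\bw)=\frac rn\,\Lambda w_v^{p-1},\qquad v\in V(G).
\end{equation}
By Maclaurin's inequality the left side is at most $\frac rn\left(\frac n{n-1}\right)^{r-1}$. Hence, if $\pi>0$,
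\begin{equation}\label{max}
w_v^{p-1}\le\frac1\pi\Big(\frac n{n-1}\Big)^{r-1},\qquad\text{and so}\qquad w_v\le M:=(3/\pi)^{1/(p-1)}.
\end{equation}
If $\bh\ge0$ or $-\bw\le\bh\le0$, then $t(\bw+s\bh)$ is convex in $s\in[0,1]$, and (\ref{eig}) gives
\begin{equation}\label{tan}
t(\bw+\bh)\ge\Lambda\big(1+r\av{\bh\bw^{p-1}}\big).
\end{equation}

Finally, we shall use two nonnegative functions of $x\ge0$:
\[
\phi(x)=\frac{x^p-1}p-(x-1),\qquad \psi(x)=\frac{x^p-1}q-(x^{p-1}-1).
\]
Both vanish to the second order at $x=1$. They satisfy
\begin{equation}\label{id}
\phi(x)+\psi(x)=(x-1)(x^{p-1}-1),\qquad \av{\phi(\bw)}=1-\av{\bw}.
\end{equation}

\section{Equivalence of the second terms}\label{Main}

In this section $0<\pi<1$. Set
\[
\kappa=\frac{\pi^{1-q}-\pi}{q(1-\pi)},\qquad A=\liminf_{n\to\infty}na_n,\qquad
\tau=\begin{cases}(\kappa-1)A,&\text{if }A<\infty;\\ 0,&\text{if }A=\infty.\end{cases}
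\]
Note that $\kappa>1$, and that $\kappa=(1+\pi)/(2\pi)$ if $p=2$.

\begin{theorem}\label{th1}
Let $p>1$ and let $\cP$ be a hereditary property of $r$-graphs with $0<\pi<1$. If $\eps>0$ and $n$ is sufficiently large, then
\[
a_n\le b_n\le(1+\eps)\,a_{(1-\eps)n}+\frac\tau n .
\]
\end{theorem}

In particular,
\[
\limsup n^\alpha b_n=\limsup n^\alpha a_n\quad(0<\alpha<1),\qquad \limsup nb_n\le\kappa\limsup na_n .
\]
Likewise, if $0<\alpha<1$ and $ex(\cP,n)=\pi\binom nr+(\beta+o(1))n^{r-\alpha}$, then
\[
\lambda^{(p)}(\cP,n)=\pi n^{r-r/p}+(r!\beta+o(1))\,n^{r-r/p-\alpha}.
\]
The next statement needs no information about $a_n$. Recall that a set $\cE$ of positive integers has \emph{logarithmic density zero} if $\sum_{n\in\cE,\,n\le N}1/n=o(\log N)$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{th1}, there is a set $\cE$ of logarithmic density zero such that, as $n\to\infty$ outside $\cE$,
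\[
a_n\le b_n\le(1+o(1))a_n+\frac\tau n\le(\kappa+o(1))a_n .
\]
In particular, $b_n\sim a_n$ along every sequence outside $\cE$ on which $na_n\to\infty$. If $a_m\sim a_n$ whenever $m\sim n$, then one can take $\cE=\varnothing$.
\end{corollary}

Our second theorem is not asymptotic, and its constant is the same for all properties of a given density. Put
\[
\eta_n=\Big(\frac1n\sum_{m=1}^n a_m^{3/2}\Big)^{1/3}.
\]

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, there is a constant $C=C(r,p,\pi)$ such that for every $n\ge r$,
\begin{equation}\label{pt}
a_n\le b_n\le a_{(1-C\eta_n)n}+C\eta_n^3,
\end{equation}
and for every $N\ge r$,
\begin{equation}\label{avg}
\sum_{N<n\le2N}(b_n-a_n)\le C\sum_{m=1}^{2N}a_m^{3/2}.
\end{equation}
\end{theorem}

For the proofs we need four propositions.

\subsection{Sampling by weights}

The first proposition holds for $\pi=0$ as well.

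\begin{proposition}\label{sam}
Let $G\in\cP_n$, let $\by\in[0,Y]^n$ be nonzero, and let $\mu=n\av{\by}/Y$. If $0<\delta<1$, then
\[
t(\by)\le\av{\by}^r\big(\pi+a_{(1-\delta)\mu}+e^{-\delta^2\mu/2}\big).
\]
\end{proposition}

\begin{proof}
Form a random set $S$ by taking each vertex $v$ independently with probability $y_v/Y$. Then $\mathbb{E}|S|=\mu$, and the expectation of $r!\,|G[S]|$ is $P_G(\by)/Y^r$.

If $|S|\ge(1-\delta)\mu$, then $r!\,|G[S]|\le(\pi+a_{(1-\delta)\mu})(|S|)_r$, because $G[S]\in\cP$. Also, Maclaurin's inequality gives $\mathbb{E}(|S|)_r\le(n)_r(\mu/n)^r$.

The event $|S|<(1-\delta)\mu$ has probability at most $e^{-\delta^2\mu/2}$, and on this event
\[
r!\,|G[S]|\le(|S|)_r\le(n)_r(|S|/n)^r\le(n)_r(\mu/n)^r .
\]
Add the two contributions and multiply by $Y^r/(n)_r$.
\end{proof}

Taking $\by=\bw$, $Y=M$ and $\delta=1/2$, we get $\pi\le\Lambda\le\av{\bw}^r(\pi+o(1))$. Therefore
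\begin{equation}\label{lim}
\av{\bw}\to1\qquad\text{and}\qquad\Lambda\to\pi,
\end{equation}
which recovers (\ref{nik}) for $\pi>0$.

\subsection{Large entries of an eigenvector}

For $\eps>0$ let $W_\eps=\{v:w_v>1+\eps\}$, and set
\[
\xi_\eps=\frac1n\sum_{v\in W_\eps}(w_v-1),\qquad \Psi_\eps=\frac{r\Lambda}n\sum_{v\in W_\eps}\psi(w_v).
\]

\begin{proposition}\label{large}
(i) There is a constant $C_0$ such that if $\eps\ge C_0\eta_n$, then
\[
\sum_{v\in W_\eps}(w_v-1)^2\le Cn\eta_n^3 .
\]

(ii) If $\eps>0$ is fixed, then $\xi_\eps=O(1/n)$, $\xi_\eps^2=o(a_n)$, and $\Psi_\eps\le\tau/n+o(a_n)$.
\end{proposition}

\begin{proof}
Write $W=W_\eps$ and $\sigma=\sum_{v\in W}(w_v^{p-1}-1)$. By (\ref{max}), $c\eps|W|\le\sigma\le C|W|$.

The idea is to give $W$ so much extra weight that it is visible in a small sample. For a real $N>0$ put $\by=\bw+(n/N)\bj_W$ and $\gamma=|W|/N$. Then $\av{\bw}\le\av{\by}\le1+\gamma$. By (\ref{tan}) and the inequality $(1+\gamma)^{-r}\ge1-r\gamma$,
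\[
\frac{t(\by)}{\av{\by}^r}\ge\Lambda\Big(1+r\gamma+\frac{r\sigma}N\Big)(1-r\gamma)\ge\pi+\frac{r\pi\sigma}N-C\gamma^2 .
\]
Apply Proposition \ref{sam} with $Y=M+n/N$. Here $\mu\ge\nu:=\av{\bw}N/(1+MN/n)$, so for $0<\delta<1$,
\begin{equation}\label{boost}
\frac{r\pi\sigma}N\le a_{(1-\delta)\nu}+e^{-\delta^2\nu/2}+C\frac{|W|^2}{N^2}.
\end{equation}

Let $g(x)=a_{x/2}+e^{-x/8}$. If $W\ne\varnothing$, take $\delta=1/2$ and $N=C_1|W|/\eps$, where $C_1$ is a sufficiently large constant. Then (\ref{boost}) gives $g(\nu)\ge c_1\eps^2$. Moreover, $n\ge\nu\ge c_2\min\{n,|W|/\eps\}$, since $\av{\bw}\ge\pi$. Let $\ell(\eps)$ be the measure of the set $\{x\in[0,n]:g(x)\ge c_1\eps^2\}$. As $g$ is decreasing, for every $\eps>0$ we have
\begin{equation}\label{count}
c_2\min\{n,|W_\eps|/\eps\}\le\ell(\eps).
\end{equation}

To prove (i), put $\eps_j=2^j\eps$ for $j\ge0$. Summing a geometric series under the integral, and recalling that $a_0=a_1=1-\pi$, we find that
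\[
\sum_j\eps_j^3\,\ell(\eps_j)\le C\int_0^n g(x)^{3/2}\,dx\le Cn\eta_n^3 .
\]
If $C_0$ is large, it follows that $\ell(\eps_j)<c_2n$ for all $j$. Now (\ref{count}) gives $|W_{\eps_j}|\le C\eps_j\ell(\eps_j)$, and so
\[
\sum_{v\in W_\eps}(w_v-1)^2\le\sum_j4\eps_j^2\,|W_{\eps_j}|\le Cn\eta_n^3 .
\]

To prove (ii), note that $g(x)\to0$, so $\ell(\eps)$ is bounded as $n\to\infty$. By (\ref{count}), $|W|\le K$ for some $K$ independent of $n$. Thus $\sigma=O(1)$ and $\xi_\eps=O(1/n)$.

Fix an integer $m\ge r$ and $\delta\in(0,1/2)$, and take $N=m/(1-2\delta)$. By (\ref{lim}), $\nu\to N$, so $(1-\delta)\nu\ge m$ for large $n$. Hence (\ref{boost}) yields
\[
\limsup_{n\to\infty}r\pi\sigma\le\frac{ma_m+me^{-\delta^2m/2}}{1-2\delta}+\frac{CK^2}m .
\]
Let $m\to\infty$ along a sequence on which $ma_m\to A$, and then let $\delta\to0$. We obtain
\begin{equation}\label{sig}
\limsup_{n\to\infty}r\pi\sigma\le A .
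\end{equation}

In the variable $D=x^{p-1}$ we have $\psi(x)=(D^q-1)/q-(D-1)$. This function of $D$ is convex and vanishes at $1$. So $\psi(x)/(D-1)$ increases for $D>1$, and at $D=1/\pi$ it equals $\kappa-1$. By (\ref{max}) and (\ref{lim}),
\[
\Psi_\eps\le(\kappa-1+o(1))\,\frac{r\pi\sigma}n .
\]
If $A=\infty$, then $1/n=o(a_n)$, and (ii) follows from $\sigma=O(1)$. If $0<A<\infty$, then $1/n=O(a_n)$, and (ii) follows from (\ref{sig}). If $A=0$, then (\ref{sig}) and $\sigma\ge c\eps|W|$ show that $W$ is empty for large $n$, and so $\xi_\eps=\Psi_\eps=0$.
\end{proof}

\subsection{Truncation of an eigenvector}

\begin{proposition}\label{trunc}
There is a constant $\eps_0>0$ such that if $0<\eps\le\eps_0$ and $\xi_\eps\le\eps$, then
\[
b_n\le a_{(1-C\eps)n}+\Psi_\eps+C\xi_\eps^2+e^{-\eps^2n/4}.
\]
\end{proposition}

\begin{proof}
Let $y_v=\min\{w_v,1+\eps\}$ and $\bh=\bw-\by$. Thus $\bh$ is supported on $W_\eps$, where $0\le h_v\le w_v-1$. Put
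\[
X=\frac1n\sum_{v\in W_\eps}h_vw_v^{p-1},\qquad Z=\frac1n\sum_{v\in W_\eps}\big(h_v+\phi(w_v)\big).
\]
By (\ref{max}), $0\le X,Z\le C\xi_\eps$. By (\ref{tan}), $t(\by)\ge\Lambda(1-rX)$. By (\ref{id}),
\[
\av{\by}=1-\av{\phi(\bw)}-\av{\bh}\le1-Z
\]
and
\[
X-Z\le\frac1n\sum_{v\in W_\eps}\big((w_v-1)(w_v^{p-1}-1)-\phi(w_v)\big)=\frac1n\sum_{v\in W_\eps}\psi(w_v).
\]
Therefore
\[
\frac{t(\by)}{\av{\by}^r}\ge\Lambda(1-rX)(1+rZ)\ge\pi+b_n-\Psi_\eps-C\xi_\eps^2 .
\]
On the other hand,
\[
1=\av{\bw^p}\le\av{\by^p}+C\xi_\eps\le(1+\eps)^{p-1}\av{\by}+C\eps .
\]
So, with $Y=1+\eps$ and $\eps_0$ small, we have $\mu\ge(1-C\eps)n\ge n/2$. Proposition \ref{sam} with $\delta=\eps$ completes the proof.
\end{proof}

To absorb the exponential term we use a crude lower bound on $a_n$.

\begin{proposition}\label{low}
If $n$ is sufficiently large, then $a_n\ge(2n)^{-2r}$.
\end{proposition}

\begin{proof}
Take $H\in\cP_{n+r}$ of maximum size. Since $0<\pi<1$ and $n$ is large, $H$ is neither edgeless nor complete. By Gottlieb's theorem, the $n$-subsets of $V(H)$ do not all span the same number of edges. Hence one of them exceeds the average $(\pi+a_{n+r})\binom nr$ by at least $1/\binom{n+r}r$. This gives $a_n\ge\binom nr^{-1}\binom{n+r}r^{-1}$.
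\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $\eps'\le\eps_0$ sufficiently small in terms of $\eps$. By Proposition \ref{large}(ii), $\xi_{\eps'}\le\eps'$ for large $n$. Now Propositions \ref{trunc}, \ref{large}(ii) and \ref{low} give
\[
b_n\le a_{(1-\eps)n}+\frac\tau n+o(a_n),
\]
and the assertion follows, as $a_n\le a_{(1-\eps)n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\Delta_m=\log(a_{m-1}/a_m)\ge0$. By Proposition \ref{low}, $\sum_{m\le N}\Delta_m\le2r\log N+O(1)$, and so $\sum\Delta_m/m$ converges. For fixed $\eps\in(0,1/2]$ we get
\[
\sum_{n\le N}\frac1n\log\frac{a_{(1-\eps)n}}{a_n}
=\sum_{n\le N}\frac1n\sum_{(1-\eps)n<m\le n}\Delta_m
\le\sum_{m\le N}\Big(2\eps+\frac1m\Big)\Delta_m\le4r\eps\log N+O(1).
\]
Let $\cE_j$ be the set of $n$ with $\log(a_{(1-4^{-j})n}/a_n)>2^{-j}$. Choose $N_1<N_2<\cdots$ with $N_j\ge N_{j-1}^j$, so large that Theorem \ref{th1} holds with $\eps=4^{-j}$ for $n\ge N_j$, and that
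\[
\sum_{n\in\cE_j,\,n\le N}\frac1n\le5r2^{-j}\log N\qquad\text{for }N\ge N_j .
\]
Set $\cE=\bigcup_j\big(\cE_j\cap[N_j,N_{j+1})\big)$. If $N_j\le N<N_{j+1}$, then
\[
\sum_{n\in\cE,\,n\le N}\frac1n\le1+\log N_{j-1}+15r2^{-j}\log N=o(\log N).
\]
Outside $\cE$, Theorem \ref{th1} gives $b_n\le(1+o(1))a_n+\tau/n$. Also, $\tau/n\le(\kappa-1+o(1))a_n$ by the definition of $\tau$.

Finally, if $a_m\sim a_n$ whenever $m\sim n$, then $\limsup_n a_{(1-\eps)n}/a_n$ tends to $1$ as $\eps\to0$, and Theorem \ref{th1} gives the bound for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\eta=\eta_n$ and note that $\eta^3\ge c/n$. Since $b_n\le1$, we may assume that $\eta$ is smaller than a suitable constant. Take $\eps=C_0\eta\le\eps_0$. Proposition \ref{large}(i) gives
\[
\Psi_\eps\le C\eta^3\qquad\text{and}\qquad\xi_\eps\le C\eta^3/\eps\le C\eta^2\le\eps .
\]
Also $e^{-\eps^2n/4}\le e^{-cn^{1/3}}\le C\eta^3$. Thus (\ref{pt}) follows from Proposition \ref{trunc}.

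For (\ref{avg}), write $\eta=\eta_{2N}$; again we may assume that $\eta$ is small. If $N<n\le2N$, then $\eta_n^3\le2\eta^3$. So (\ref{pt}) gives $b_n\le a_{n-k}+C\eta^3$, with an integer $k$ independent of $n$ and satisfying $1\le k\le C\eta N\le N/2$. By monotonicity, $a_{N/2}\le C\eta^2$. Telescoping, we get
\[
\sum_{N<n\le2N}(b_n-a_n)\le k\,a_{N/2}+CN\eta^3\le CN\eta^3,
\]
as required.
\end{proof}

\section{Examples of tightness}\label{Exa}

\subsection{The constant $\kappa$}

The factor $\kappa$ is caused by vertices of full degree. Let $\cQ$ be any hereditary property with $0<\pi<1$ and $a_n(\cQ)=O(1/n)$, say the $k$-partite $r$-graphs, where $k\ge r$. Let $\cQ^{(s)}$ consist of the graphs that belong to $\cQ$ after the removal of at most $s$ vertices. This property is hereditary and has density $\pi$.

\begin{proposition}
For every $\kappa'<\kappa$ there is an $s$ such that $\cQ^{(s)}$ satisfies $b_n\ge\kappa'a_n$ for all large $n$.
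\end{proposition}

\begin{proof}
Take a member of $\cQ_{n-s}$ of maximum size, add $s$ new vertices, and add all $r$-sets that meet them. The resulting graph $G$ has maximum size in $\cQ^{(s)}_n$. Hence
\[
na_n\le rs(1-\pi)+A_0+o(1),
\]
where $A_0=\limsup na_n(\cQ)$ does not depend on $s$. Let $\by$ be $\pi^{1-q}$ on the new vertices and $1$ elsewhere. Then
\[
t(\by)\ge\pi+\frac{rs}n(\pi^{1-q}-\pi)+O(n^{-2}),\qquad \av{\by^p}=1+\frac sn(\pi^{-q}-1).
\]
It follows that
\[
nb_n\ge rs(\pi^{1-q}-\pi)(1-1/p)+o(1)=\kappa rs(1-\pi)+o(1).
\]
Now take $s$ large.
\end{proof}

\subsection{Exceptional orders and the exponent $3/2$}

\begin{proposition}\label{ex}
For all $r\ge2$ and $p>1$ there is a property $\cP$, closed under subgraphs and with $\pi=r!/r^r$, such that:

(i) for infinitely many $N$ the two sides of (\ref{avg}) have the same order of magnitude, and (\ref{avg}) fails if $3/2$ is replaced by any larger exponent;

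(ii) along some infinite sequence of orders $n$ we have $\eta_n^3=o(b_n)$, and $a_{(1-\theta_n)n}=o(b_n)$ whenever $0\le\theta_n=o(\eta_n)$.
\end{proposition}

By (ii), the set $\cE$ in Corollary \ref{cor} may have to be infinite, and the shift $C\eta_nn$ in (\ref{pt}) cannot be replaced by $o(\eta_nn)$.

\begin{proof}
Put $\pi=r!/r^r$. Let $L$ be large and let $\rho=L^{-1/2}$. Let $K$ be the complete $r$-partite $r$-graph with one class of size $L$ and $r-1$ classes of size $2L$. Form $R$ by taking each $r$-set that is not an edge of $K$ independently with probability $\rho$. With probability tending to $1$, every set $U$ of $m\ge r$ vertices satisfies
\begin{align}
\Big||R[U]|-\rho\Big(\binom mr-|K[U]|\Big)\Big|&\le L^{r-2/3},\label{r1}\\
|R[U]|&\le6\rho m^r+12rm\log m.\label{r2}
\end{align}
Indeed, (\ref{r1}) fails for a given $U$ with probability at most $2\exp(-cL^{r-5/6})$, and there are at most $2^{2rL}$ sets. For (\ref{r2}), use the bound $\mathbb{P}(|R[U]|\ge x)\le(e\rho m^r/x)^x$. If $m\le L^{1/(4r)}$, take $x=9m$; for larger $m$, take $x$ equal to the right side of (\ref{r2}). In both cases the probability is at most $L^{-2m}$, while there are at most $(2rL)^m$ sets of size $m$.

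Fix such an $R$ and let $G_L=K\cup R$. Since $r!\,|K[U]|\le\pi m^r$, inequality (\ref{r2}) shows that every subgraph $H$ of $G_L$ of order $m\ge r$ satisfies
\begin{equation}\label{r3}
|H|\Big/\binom mr\le\pi+C\Big(L^{-1/2}+\frac{\log m}m\Big).
\end{equation}
Choose large $L_1,L_2,\ldots$ with $L_j\ge(2rL_{j-1})^5$, and let $\cP$ consist of the copies of all subgraphs of the graphs $G_{L_j}$. In (\ref{r3}) we have $m\le2rL$, so $\pi(\cP)\le\pi$. The balanced complete $r$-partite graphs show that equality holds.

From now on $L=L_j$ and $j\to\infty$. If $m>2rL_{j-1}$, then (\ref{r3}) gives $a_m\le C(\rho+m^{-1}\log m)$. Hence, for fixed $\gamma\ge3/2$,
\begin{equation}\label{r4}
\sum_{m=1}^{2rL}a_m^\gamma=O\big(L^{1/5}+L^{1-\gamma/2}\big).
\end{equation}

Put $\beta=\pi r/(2r-2)$, and define $x_0>0$ by $\beta x_0^2=(1-\pi)\rho$. Consider the orders $n=rL(1+x)$ with $0\le x\le x_0$. Among the $n$-sets $U$, the size of $K[U]$ is greatest when $U$ meets the classes in $n_1=L$ and $n_i=(n-L)/(r-1)+O(1)$ vertices, $i\ge2$. For this $U$,
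\[
\frac{r^rn_1\cdots n_r}{n^r}=\Big(1+\frac{rx}{r-1}\Big)^{r-1}(1+x)^{-r}+O(1/L)=1-\frac\beta\pi x^2+o(\rho).
\]
By (\ref{r1}), the greatest edge density of an $n$-vertex subgraph of $G_L$ is therefore $\pi-\beta x^2+(1-\pi)\rho+o(\rho)$. By (\ref{r3}), the later graphs $G_{L_i}$ give density at most $\pi+o(\rho)$. Thus
\begin{equation}\label{r5}
a_n=\beta(x_0^2-x^2)+o(\rho).
\end{equation}

Now give weight $(n/(rn_i))^{1/p}$ to the vertices of this $U$ in the $i$th class. The resulting vector $\by$ has $\av{\by^p}=1$, and its entries are $1+o(1)$. The edges of $R$ contribute $(1-\pi)\rho+o(\rho)$ to $t(\by)$, and the edges of $K$ contribute
\[
\pi\,\frac{n^r}{(n)_r}\Big(\frac{r^rn_1\cdots n_r}{n^r}\Big)^{1/q}=\pi-\frac{\beta x^2}q+o(\rho).
\]
Hence $b_n\ge\beta(x_0^2-x^2/q)+o(\rho)$, and so $b_n-a_n\ge c\rho$ for $x_0/2\le x\le x_0$. Summing over these orders, we get
\[
\sum_{rL<n\le2rL}(b_n-a_n)\ge cL\rho^{3/2}=cL^{1/4}.
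\]
Together with (\ref{r4}), this proves (i).

For (ii), take $n=\lfloor rL(1+x_0)\rfloor$. Then $b_n\ge c\rho$, and (\ref{r4}) gives $\eta_n=O(\sqrt\rho)$. If $\theta_n=o(\eta_n)$, the order $\lfloor(1-\theta_n)n\rfloor$ corresponds to $x=(1-o(1))x_0$, and (\ref{r5}) gives $a_{(1-\theta_n)n}=o(\rho)$.
\end{proof}

\section{Forbidden $2$-graphs}\label{Gra}

Let $\cF$ be a finite family of $2$-graphs whose least chromatic number is $k+1\ge3$, and let $\cP=Mon(\cF)$ be the family of graphs with no subgraph in $\cF$. Then $\pi=1-1/k$, and the Tur\'an graph shows that $a_n\ge c/n$. In this section constants may depend on $\cF$.

\begin{theorem}\label{th3}
If $p>1$ and $\cP=Mon(\cF)$, then Corollary \ref{cor} holds with $\cE=\varnothing$, and for every $n\ge2$,
\begin{equation}\label{sq}
0\le b_n-a_n\le\frac Cn\sum_{m=1}^na_m^2 .
\end{equation}
Moreover, every $G\in\cP_n$ with $\lambda^{(p)}(G)=\lambda^{(p)}(\cP,n)$ has at least $ex(\cP,n)-Cn\sum_{m=1}^na_m^2$ edges.
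\end{theorem}

For instance, if $ex(\cP,n)=|T_k(n)|+O(n^{1+s})$, then
\[
\lambda^{(2)}(\cP,n)=\frac{2ex(\cP,n)}n+
\begin{cases}O(1),&\text{if }0\le s<1/2;\\ O(\log n),&\text{if }s=1/2;\\ O(n^{2s-1}),&\text{if }1/2<s<1.\end{cases}
\]

The structural part of the proof follows the stability and vertex replacement method of Erd\H{o}s and Simonovits \cite{Sim68}, used for spectral problems in \cite{WKX23,FTZ24,Byr24}.

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $n$ is large. Let $(G,\bw)$ be an extremal pair, let $\bu=\bw-\bj$ and $\omega=\min_vw_v$, and let $f$ be the largest order of a graph in $\cF$. For $U\subset V=V(G)$, write $w(U)=\sum_{v\in U}w_v$, and write $\Gamma(U)$ for the set of common neighbors of $U$. With $\theta=(n-1)\Lambda$, the eigenequations (\ref{eig}) become $w(\Gamma(v))=\theta w_v^{p-1}$.

By (\ref{id}) and (\ref{lim}), $\av{\phi(\bw)}\to0$. As $\phi(x)\ge c(x-1)^2$ on $[0,M]$, we get $\av{|\bu|}\to0$, and hence $t(\bj)\to\pi$. Take a partition $V_1,\ldots,V_k$ of $V$ with the fewest edges within the classes. Let $d^+(v)$ be the number of neighbors of $v$ in its own class, let $d^-(v)$ be the number of its nonneighbors in the other classes, and let $m^-=\frac12\sum_vd^-(v)$. By the stability theorem, $|V_i|=n/k+o(n)$ and $m^-=o(n^2)$.

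\medskip\noindent\emph{Step 1. Replacing a vertex.}
We claim that for every vertex $v$ and every set $Z$ of $f$ vertices,
\[
w(\Gamma(Z))\le w(\Gamma(v))+M .
\]
This is clear if $v\in Z$. Otherwise, obtain $G'$ from $G$ by changing the neighborhood of $v$ to $\Gamma(Z)\setminus\{v\}$. A forbidden subgraph of $G'$ would contain $v$ and so miss a vertex of $Z$, which could replace $v$. Hence $G'\in\cP$. If $w(\Gamma(Z)\setminus\{v\})>w(\Gamma(v))$, then $t_{G'}(\bw)\ge t_G(\bw)$, and $(G',\bw)$ is an extremal pair too. But then the eigenequations for $G$ and $G'$ at $v$ contradict each other. This proves the claim.

Choose $v$ with $w_v=\omega$, and let $Z$ consist of the $f$ vertices of $V_i$ with the smallest values of $d^-$. The claim gives
\begin{equation}\label{rep}
w(V\setminus V_i)\le\theta\omega^{p-1}+C(1+m^-/n),\qquad i=1,\ldots,k.
\end{equation}
The left side is $\pi n+o(n)$, so $\omega\ge1-o(1)$. By the eigenequations all degrees are at least $\pi n-o(n)$, and therefore $d^-(v)\le d^+(v)+o(n)$, uniformly in $v$.

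\medskip\noindent\emph{Step 2. Edges within the classes.}
Let $\delta=1/(4k^2f)$ and $B=\{v:d^+(v)\ge\delta n\}$. By the choice of the partition, each $v\in B$ has at least $\delta n$ neighbors in every class. Pick $f$ of these neighbors at random in each class. Since $m^-=o(n^2)$, with probability $1-o(1)$ they are distinct and any two from different classes are adjacent. So $\Gamma(v)$ contains at least $\frac12(\delta n)^{kf}$ sequences that list a complete $k$-partite graph with classes of size $f$. No such sequence has $f$ common neighbors, as $G\in\cP$. Thus $|B|\le2f\delta^{-kf}$. Outside $B$ we have $d^-(v)\le2\delta n$.

Let $H_i$ be $G[V_i\setminus B]$, with isolated vertices added to make its order $n$. The join of $H_i$ with any complete $(k-1)$-partite graph belongs to $\cP$. Indeed, a forbidden subgraph uses at most $f$ vertices of $H_i$, and we may assume that they lie in $V_i\setminus B$. We can then choose greedily $f$ vertices in each other set $V_j\setminus B$, adjacent to all vertices chosen earlier in different classes, because at each step at most $2\delta nkf=n/(2k)$ vertices are excluded by nonadjacency. This would put the forbidden subgraph in $G$.

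Consequently, if $U\subset V(H_i)$ and $|U|=m$, then $|H_i[U]|+\binom k2m^2\le(\pi+a_{km})\binom{km}2$, and so
\begin{equation}\label{in}
|H_i[U]|\le k^2m^2a_m/2 .
\end{equation}
Let $d_1\ge\cdots\ge d_n$ be the degrees of $H_i$, and let $s\le n/2$. The $s$ vertices of largest degree meet at least $sd_s/2$ edges. Together with $s$ random further vertices they span at least $s^2d_s/(2n)$ edges on average. By (\ref{in}), $d_s\le4k^2na_{2s}$. Using this bound, (\ref{in}) with $m=n$, and $|B|\le C$, we obtain
\begin{equation}\label{deg}
\sum_vd^+(v)\le Cn^2a_n,\qquad\sum_vd^+(v)^2\le Cn^2\sum_{m=1}^na_m^2 .
\end{equation}

\medskip\noindent\emph{Step 3. The entries of $\bw$.}
Since $w(V)^2-\sum_iw(V_i)^2\le\pi w(V)^2\le\pi n^2$, we have
\[
\pi n(n-1)\le P_G(\bw)\le\pi n^2+M^2\sum_vd^+(v)-2\omega^2m^- .
\]
Hence $m^-\le Cn^2a_n$. For $v\in V_i$, inequality (\ref{rep}) now gives
\[
\theta w_v^{p-1}\le w(V\setminus V_i)+Md^+(v)\le\theta\omega^{p-1}+Cna_n+Md^+(v).
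\]
All entries lie in $[1/2,M]$, so $0\le w_v-\omega\le C(a_n+d^+(v)/n)$. Averaging this, and using $\av{\bw^p}=1$ and (\ref{deg}), we get $0\le1-\omega\le Ca_n$. Therefore
\begin{equation}\label{ent}
|u_v|\le C\big(a_n+d^+(v)/n\big),\qquad\av{|\bu|}\le Ca_n,\qquad\av{\bu^2}\le\frac Cn\sum_{m=1}^na_m^2 .
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Since $t$ is a quadratic form, (\ref{eig}) gives $t(\bj)=\Lambda-2\Lambda\av{\bu\bw^{p-1}}+t(\bu)$. Here $\av{\bu\bw^{p-1}}=1-\av{\bw^{p-1}}=\av{\psi(\bw)}$ and $|t(\bu)|\le2\av{|\bu|}^2$. As $t(\bj)\le\pi+a_n\le\Lambda$, both $b_n-a_n$ and $\pi+a_n-t(\bj)$ are at most
\begin{equation}\label{fin}
\Lambda-t(\bj)\le2\Lambda\av{\psi(\bw)}+Ca_n^2 .
\end{equation}
Now $\psi(w_v)\le Cu_v^2$, so (\ref{ent}) yields (\ref{sq}) and the bound on $|G|$.

Finally, fix $\eps>0$. For large $n$, the vertices outside $W_\eps$ have $|u_v|\le\eps$, so they contribute at most $C\eps\av{|\bu|}\le C\eps a_n$ to (\ref{fin}). The vertices of $W_\eps$ contribute $\Psi_\eps\le\tau/n+o(a_n)$, by Proposition \ref{large}(ii). Since $\eps$ is arbitrary, $b_n\le(1+o(1))a_n+\tau/n$.
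\end{proof}

For the octahedron $K_{2,2,2}$ the proof also removes the logarithm. Here $a_n=O(n^{-1/2})$ by \cite{ErSi71,KST54}, and the graphs $H_i$ contain no $C_4$, so $\sum_vd^+(v)^2=O(n^2)$. The first bound in (\ref{ent}) and (\ref{fin}) give
\[
\lambda^{(2)}(Mon(K_{2,2,2}),n)=\frac{2ex(Mon(K_{2,2,2}),n)}n+O(1).
\]
One might hope that an error $O(1)$ holds for every forbidden graph. It does not, and the exponent $2$ in (\ref{sq}) cannot be increased.

\begin{proposition}
Let $p>1$ and $\cP=Mon(K_{3,3,3})$. The right side of (\ref{sq}) is $O(n^{-2/3})$, and $b_n-a_n\ge cn^{-2/3}$ for infinitely many $n$. In particular, $\lambda^{(2)}(\cP,n)-2ex(\cP,n)/n\ge cn^{1/3}$ infinitely often.
\end{proposition}

\begin{proof}
Write $e_n=ex(\cP,n)$. By Erd\H{o}s and Simonovits \cite{ErSi71}, for large $n$ a graph $G\in\cP_n$ of size $e_n$ is the join of graphs $G_1$ and $G_2$ of orders $n/2+o(n)$, where $G_1$ contains no $K_{3,3}$ and $G_2$ has maximum degree at most $2$. Also, the join of a $K_{3,3}$-free graph with an independent set belongs to $\cP$. So \cite{KST54,Bro66} give $e_n=n^2/4+\Theta(n^{5/3})$, and the first assertion follows.

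Add to $G$ a vertex joined to all of $V(G_1)$. The new graph belongs to $\cP$, because in a copy of $K_{3,3,3}$ the new vertex could be replaced by an unused vertex of $G_2$. Thus $e_{n+1}\ge e_n+v(G_1)$.

Suppose that $v(G_1)\ge2e_n/n-\delta n^{2/3}$ for all large $n$. Then the numbers $\gamma_n=e_n/(n^2+n)$ satisfy $\gamma_{n+1}\ge\gamma_n-\delta n^{-4/3}$. As $\gamma_n\to1/4$, we get $\gamma_n\le1/4+4\delta n^{-1/3}$ for large $n$. For a small constant $\delta$ this contradicts $e_n\ge n^2/4+cn^{5/3}$.

Hence, for infinitely many $n$, all vertices of $G_2$ have degree at most $(n-1)(D-\delta n^{-1/3}/2)$, where $D=\pi+a_n$. Let $\beta=v(G_2)/n$ and $\by=\bj-\zeta\bj_{V(G_2)}$, where $0<\zeta<1/2$. Then
\[
t(\by)\ge D(1-2\beta\zeta)+\beta\zeta\delta n^{-1/3},\qquad\av{\by^p}^{2/p}=1-2\beta\zeta+O(\zeta^2).
\]
Therefore $b_n-a_n\ge\beta\zeta\delta n^{-1/3}-C\zeta^2$. Take $\zeta$ to be a small multiple of $n^{-1/3}$.
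\end{proof}

\section{Properties of density zero}\label{Zero}

The condition $\pi>0$ cannot be dropped from Section \ref{Main}. Let $\cP$ consist of the $r$-graphs whose edges have a common vertex. Then $a_n=r/n$, while the complete star gives $b_n\ge cn^{-1/q}$. This example attains, up to a constant, the following bound.

\begin{theorem}\label{th4}
If $p>1$ and $\cP$ is a hereditary property of $r$-graphs with $\pi=0$, then for every $n\ge r$,
\[
a_n\le b_n\le C\Big(\frac1n\sum_{m=1}^na_m^q\Big)^{1/q}.
\]
In particular, if $\alpha<1-1/p$, then $a_n=O(n^{-\alpha})$ if and only if $b_n=O(n^{-\alpha})$.
\end{theorem}

For $r=p=2$ and power bounds on $a_n$, this estimate is known with sharp constants \cite{CZZ26}.

\begin{proof}
Let $(G,\bw)$ be an extremal pair with $w_1\ge\cdots\ge w_n$, and let $s$ run over the powers of $2$ in $[1,n]$. Note that $w_s\le(n/s)^{1/p}\le n/s$. Put $B_s=\{v:s\le v<2s\}$ and
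\[
\by=\bj+\frac ns\,\bj_{B_s}+\bw\,\bj_{\{s,\ldots,n\}} .
\]
The entries of $\by$ are at most $3n/s$, and $1\le\av{\by}\le3$. Proposition \ref{sam} with $\delta=1/2$ gives $t(\by)\le3^rg_s$, where $g_s=a_{s/6}+e^{-s/24}$. The edges whose smallest vertex lies in $B_s$ contribute at most $(s/n)w_s\,t(\by)$ to $t(\bw)$. By H\"older's inequality,
\[
b_n=t(\bw)\le3^r\sum_s\frac sn\,w_sg_s\le3^r\Big(\sum_s\frac sn\,w_s^p\Big)^{1/p}\Big(\sum_s\frac sn\,g_s^q\Big)^{1/q}.
\]
By monotonicity, $\sum_ssw_s^p\le2\sum_vw_v^p=2n$. Likewise $\sum_ssg_s^q\le C\sum_{m=1}^na_m^q$, since $a_1=1$. The assertion follows.
\end{proof}

\section{Concluding remarks}\label{Con}

For general hereditary properties, Section \ref{Exa} shows that neither $\kappa$ nor the exponent $3/2$ can be improved, and that the exceptional orders cannot be removed. The property in Proposition \ref{ex} is built from infinitely many unrelated graphs, and Theorem \ref{th3} shows that finitely many forbidden $2$-graphs cannot produce exceptional orders. We have not been able to decide whether the same is true for hypergraphs.

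\begin{question}
Let $r\ge3$, and let $\cF$ be a finite family of $r$-graphs with $0<\pi(Mon(\cF))<1$. Does Corollary \ref{cor} hold for $Mon(\cF)$ with $\cE=\varnothing$?
\end{question}

By Corollary \ref{cor}, a positive answer would follow from a statement about Tur\'an numbers alone, namely that $a_m\sim a_n$ whenever $m\sim n$.

\section{Some basic facts}\label{Facts}

\emph{Maclaurin's inequality.} If $y_1,\ldots,y_n\ge0$, then their $r$th elementary symmetric function is at most $\binom nr\av{\by}^r$.

\medskip

\emph{Tail bounds} (see \cite[Chapter 2]{JLR00}). If $X$ is a sum of independent indicator variables and $\mathbb{E}X=\mu$, then for $0<\delta<1$ and $x>0$,
\begin{gather*}
\mathbb{P}(X\le(1-\delta)\mu)\le e^{-\delta^2\mu/2},\qquad\mathbb{P}(X\ge x)\le(e\mu/x)^x,\\
\mathbb{P}(|X-\mu|\ge x)\le2\exp\big(-x^2/(2\mu+2x/3)\big).
\end{gather*}

\emph{Gottlieb's theorem} \cite{Got66}. If $n\ge r$, the inclusion matrix of the $r$-subsets against the $n$-subsets of an $(n+r)$-set is nonsingular. Hence an $r$-graph of order $n+r$ whose $n$-subsets all span the same number of edges is edgeless or complete.

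\medskip

\emph{The stability theorem} of Erd\H{o}s and Simonovits \cite{Sim68}. If $\chi(F)=k+1\ge3$, then an $F$-free $2$-graph of order $n$ with at least $(1-1/k-o(1))n^2/2$ edges differs from $T_k(n)$ in $o(n^2)$ edges.

\medskip

\emph{Complete bipartite graphs} \cite{KST54,Bro66}. The largest size of a $2$-graph of order $n$ with no $K_{s,s}$ is $\Theta(n^{2-1/s})$ for $s=2,3$.

\end{document}
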